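\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}{Claim}[section]
\newtheorem*{thmmain}{Theorem \ref{thm:main}}
\newtheorem*{thmlong}{Theorem \ref{thm:long}}
\theoremstyle{definition}
\newtheorem*{con}{Convention}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\Cay}{Cay}

\begin{document}
\title{Hamilton Cycles in Large Cayley Graphs\\ with Bounded Commutator Subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for every $k$, all sufficiently large connected Cayley graphs on groups whose commutator subgroup has order at most $k$ are hamiltonian. The Lov\'asz conjecture for Cayley graphs predicts this for all finite groups with at least three elements.
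\end{abstract}

\section{Introduction}\label{sec:introduction}

Given a group $G$ and a generating set $S$, the \emph{Cayley graph} $\Cay(G,S)$ has vertex set $G$ and an edge between $x$ and $xs$ for all $x\in G$ and $s\in S$. It is conjectured that this graph has a Hamilton cycle whenever $G$ is finite and $|G|\geq 3$. The question goes back to Rapaport-Strasser \cite{RS}. It is usually named after Lov\'asz \cite{Lov}, who asked about Hamilton paths in vertex-transitive graphs.

The conjecture is true for abelian groups, see \cite{CQ}. How far from abelian can a group be allowed to be? The traditional measure is the commutator subgroup $G'$. Following Maru\v{s}i\v{c} \cite{Mar} and Durnberger \cite{Dur}, Keating and Witte \cite{KW} proved the conjecture when $G'$ is cyclic of prime power order. It is also known when $G$ is nilpotent and $G'$ is cyclic \cite{GM}, when $|G'|=2p$ for an odd prime $p$ \cite{M2p}, and when $|G|$ is odd and $|G'|$ is a product of two primes \cite{Mpq}. In all of these results $G'$ is cyclic.

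Recent progress has come from two other directions. Christofides, Hladk\'y and M\'ath\'e \cite{CHM} found Hamilton cycles in large connected vertex-transitive graphs of linear degree. For Cayley graphs, Bedert, Dragani\'c, M\"uyesser and Pavez-Sign\'e \cite{BDMP} lowered the required degree to $|G|^{1-c}$ for an absolute constant $c>0$. Without assumptions on the degree, Li and Methuku \cite{LM} obtained cycles of nearly linear length, and Ma and Zhao \cite{MZ} cycles of linear length. These results do not give Hamilton cycles in graphs of bounded degree.

In this paper we allow $G'$ to be an arbitrary group, provided that $G$ is large compared to it. Nothing is assumed about the generating set.

\begin{thm}\label{thm:main}
For every integer $k$ there is an integer $n$ such that $\Cay(G,S)$ is hamiltonian for every generating set $S$ of every finite group $G$ with
\[|G'|\leq k\qquad\text{and}\qquad |G|\geq n.\]
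\end{thm}

By a theorem of Wiegold \cite{Wie}, $|G'|$ is bounded in terms of the largest size of a conjugacy class. So the same conclusion holds for large groups whose conjugacy classes have bounded size, and in particular for those whose centre has bounded index. We know of no earlier result that covers all large groups with a given non-cyclic commutator subgroup. The full conjecture remains open; Section~\ref{sec:discussion} describes the limits of our proof.

Most of the work goes into a second theorem, in which only one generator has to be almost central. For $t\in S$ let $[t,G]$ be the normal closure of the commutators $[t,s]$ with $s\in S$. This is the smallest normal subgroup modulo which $t$ is central.

\begin{thm}\label{thm:long}
For every integer $k$ there is an integer $\ell$ such that a finite Cayley graph $\Cay(G,S)$ is hamiltonian if some $t\in S$ has order at least $\ell$ and satisfies $|[t,G]|\leq k$.
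\end{thm}

The case $k=1$ follows from the method of Batagelj and Pisanski \cite{BP} for the product of a tree and a cycle, which uses $4$-cycles. For general $k$ the graph need not have any.

Our proof builds on the approach of Fr\"ohlich, Kawarabayashi, M\"uller, Pott and Wollan \cite{FKMPW} to linkages in large graphs of bounded tree-width. They find a long decomposition with similar bags and a \emph{foundational linkage} running through it. They then treat reroutings as a game, related to that of Wilson \cite{Wil}, in which tokens on an \emph{auxiliary graph} are moved, or are created and destroyed in pairs. They also use the length of the decomposition to cancel unwanted permutations. We adopt all three ideas. The new difficulty is that our reroutings must cover every vertex, so there is never an unoccupied path for a token to move to.

\section{Outline}\label{sec:outline}

Let $t$ be as in Theorem~\ref{thm:long} and let $N=[t,G]$. In the Cayley graph of $G/N$ the generator $t$ is central, so the $t$-cycles can be joined along $4$-cycles. We do this while sparing a bounded number of long segments of these cycles, and lift the result to $G$. This gives a $2$-factor with a bounded number of cycles, all of which run through a long periodic strip of bounded width. The strip is described in Section~\ref{sec:decompositions}. Its $t$-paths form the foundational linkage, and two of them are adjacent in the auxiliary graph if some edge joins them.

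To merge two cycles we would like to cut two adjacent paths, join the two left ends, and join the two right ends. In the token game this destroys one pair of tokens and creates another. Such a single move need not be possible. In Section~\ref{sec:tokens} we show that, with one exception, any \emph{two} of these moves can be carried out together. First we destroy a pair of tokens and let the two resulting vacancies travel along the strip until they meet. This permutes the other tokens in an uncontrolled way. We then repeat the manoeuvre until the permutation cancels.

Since moves come in pairs, there is a parity problem. We solve it in Section~\ref{sec:relinkages} with one further rerouting, and obtain a single cycle. Section~\ref{sec:mainproof} finds the strip and proves both theorems. If no generator has large order, then there are many generators. We then build the strip from a sequence of generators that all act in the same way.

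\section{Periodic Decompositions}\label{sec:decompositions}

We assume that generating sets contain neither the identity nor two distinct elements that are inverse to each other. Replacing a generator by its inverse does not change the Cayley graph.

It is convenient to describe the strip inside an infinite group. A \emph{frame} is a tuple $(\Lambda,S,N,t)$ with the following properties.
\begin{enumerate}[(F1)]
\item $\Lambda$ is a group with finite generating set $S$, and $t\in S$ has infinite order.
\item $N$ is a finite normal subgroup of $\Lambda$, and $Nt$ is central in $\Lambda/N$.
\item Every element of $S\cap N\langle t\rangle$ lies in $N$ or in $Nt$.
\end{enumerate}
The subgroup $K=N\langle t\rangle$ is normal, and we call its cosets \emph{bundles}. A \emph{line} is a coset $x\langle t\rangle$, viewed as a two-way infinite path directed from left to right by the edges $v\to vt$. Each bundle consists of $|N|$ lines. Left multiplication by $K$ preserves the graph $\Cay(\Lambda,S)$, permutes the lines, preserves their direction, and is transitive on each bundle.

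\begin{lem}\label{lem:strip}
Some finite union of bundles induces a connected subgraph $Y$ of $\Cay(\Lambda,S)$ which either has at least three bundles or is the whole graph.
\end{lem}

\begin{proof}
Choose a path from $1$ to each element of $N$, and take all bundles that meet these paths. In the graph they induce, the component of $1$ contains $N$ and hence $K$. So this component is invariant under $K$. As it meets every chosen bundle, it contains all of them. Now add adjacent bundles if necessary.
\end{proof}

\begin{con}
Until the end of Section~\ref{sec:relinkages} we fix a frame and a graph $Y$ as in Lemma~\ref{lem:strip}. We write $\Omega$ for the finite set of lines of $Y$ and $\P$ for their union, the \emph{foundational linkage}.
\end{con}

The edges of $Y$ outside $\P$ are \emph{rungs}. By (F3) no generator other than $t$ lies in $\langle t\rangle$, so every rung joins two distinct lines. The \emph{auxiliary graph} $\Gamma$ has vertex set $\Omega$, and two lines are adjacent if some rung joins them. It is connected and $K$ acts on it. We call $Y$ \emph{exceptional} if it has at most two bundles and $\Gamma$ is a cycle.

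Choose a vertex $x_B$ in each bundle $B$. The vertices in $Nt^ax_B$ have \emph{height} $a$, and we write $h(v)$ for the height of $v$. Then $h(vt)=h(v)+1$ by (F2). Some positive power $\tau$ of $t$ maps every line of $Y$ to itself, shifting it to the right. Thus intervals of heights give a periodic path decomposition of $Y$ of bounded width. We write $Y[L]$ for the subgraph induced by the vertices with $|h(v)|\leq L$, and call the intersections of the lines with $Y[L]$ its \emph{segments}.

Let $s\in S\setminus\{t\}$ and let $B$ be a bundle such that $U=B\cup Bs$ lies in $Y$. The edges $\{v,vs\}$ with $v\in B$ form a \emph{class} $E$ of rungs. Every rung lies in a class, and $K$ is transitive on each class. We define a permutation $\mu$ of $U$ by
\[\mu(v)=vs\quad\text{for }v\in B,\qquad \mu(v)=vs^{-1}\quad\text{for }v\in U\setminus B.\]
It commutes with the action of $K$, and $E$ consists of the edges $\{v,\mu(v)\}$. In arguments about a single class with $Bs\neq B$, we may shift the heights on $Bs$ by a constant so that $\mu$ preserves heights. By (F3) we then have in all cases
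\begin{equation}\label{eq:height}
h(\mu(v))=h(v)+\varepsilon\quad\text{for all }v\in U,
\end{equation}
where $\varepsilon=1$ if $s\in Nt$ and $\varepsilon=0$ otherwise.

\section{Token Movements}\label{sec:tokens}

Imagine a token travelling along each line from the far left. A \emph{pairing} is a perfect matching on $\Omega\times\{0,\infty\}$. An edge $(P,0)(Q,\infty)$ \emph{moves} a token from $P$ to $Q$. An edge $(P,0)(Q,0)$ \emph{destroys} the pair $PQ$, and an edge $(P,\infty)(Q,\infty)$ \emph{creates} it. The \emph{product} $DD'$ of two pairings is obtained by identifying $(P,\infty)$ in $D$ with $(P,0)$ in $D'$ for all $P$ and following the resulting paths. We form this product only if the identification produces no cycle. Pairings are the diagrams of Brauer \cite{Bra}.

For an edge $f$ of $\Gamma$ let $e_f$ be the pairing that destroys $f$, creates $f$, and leaves all other tokens on their lines. Two edges are \emph{adjacent} if they share exactly one end. The following standard identities are immediate from the definition.
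\begin{enumerate}[(P1)]
\item $e_fe_g=e_ge_f$ if $f$ and $g$ are disjoint.
\item $e_fe_ge_f=e_f$ if $f$ and $g$ are adjacent.
\item $e_fe_ge_{g'}e_f=e_f$ if $f$, $g$ and $g'$ form a triangle.
\end{enumerate}

Let $\Q$ be a $2$-regular spanning subgraph of $Y$ that contains no cycle and differs from $\P$ in finitely many edges. Its components pair up the tails of the lines. Writing $(P,0)$ for the left tail of $P$ and $(P,\infty)$ for the right tail, we obtain a pairing, and we say that $\Q$ \emph{realises} it. The set of realisable pairings is invariant under $K$. It is also closed under products, since a power of $\tau$ places the second modification entirely to the right of the first.

We write $f\Rightarrow g$ if some realisable pairing destroys only the pair $f$ and creates only the pair $g$. It may move the other tokens arbitrarily. Taking products, we see that
\begin{equation}\label{eq:chain}
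\text{if $f\Rightarrow g$, $f'\Rightarrow g'$, and $g$ is adjacent to $f'$, then $f\Rightarrow g'$.}
\end{equation}

\begin{lem}\label{lem:vacancies}
For every edge $f$ of $\Gamma$ there is $\alpha\in K$ with $f\Rightarrow\alpha f$.
\end{lem}

\begin{proof}
Take a rung $\{u,\mu(u)\}$ joining the two lines of $f$, where $E$, $U$, $\mu$ and $\varepsilon$ are as in Section~\ref{sec:decompositions}. The map $\nu(v)=\mu(v)t$ is a permutation of $U$ that commutes with $\tau$ and raises heights by $1+\varepsilon$. So it has finitely many orbits, and some positive power of $\tau$ fixes them all. Consider the sequences
\[a_i=\nu^i(ut)\quad\text{and}\quad b_i=\nu^i(\mu(u)t)\qquad(i\geq 0).\]
They lie in the orbits of $\mu^{-1}(u)$ and of $u$, respectively. By (\ref{eq:height}) no vertex is in the same orbit as its image under $\mu$, so these two orbits are distinct.

Call a vertex $x$ a \emph{meeting} if $x$ lies in one of the sequences and $\mu(x)$ in the other. The vertex $\tau^j\mu^{-1}(u)$ is a meeting for suitable large $j$. Let $x$ be a meeting of least height. Call the terms that precede $x$ or $\mu(x)$ in their sequences \emph{active}. They all have height less than $h(x)$.

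The \emph{heads} are $x$, $\mu(x)$ and the active vertices. Their predecessors on $\P$ are the \emph{feet}, namely $u$, $\mu(u)$ and the vertices $\mu(v)$ with $v$ active. No foot lies in either sequence. For $u$ and $\mu(u)$ this follows by comparing heights and using $\mu(u)\neq ut$. For the other feet it follows from the choice of $x$. Hence the rungs
\[\{u,\mu(u)\},\qquad \{x,\mu(x)\},\qquad \{v,\mu(v)\}\quad(v\text{ active})\]
form a perfect matching on the set of heads and feet. Obtain $\Q$ from $\P$ by adding these rungs and deleting the edge that enters each head. Then $\Q$ is $2$-regular.

All heads have height at least $h(u)+1\geq h(\mu(u))$. So the two lines of $f$ are unchanged up to $u$ and $\mu(u)$, and $\Q$ destroys $f$. Similarly, all feet have height at most $h(x)$. So the lines of $x$ and $\mu(x)$ are unchanged from these vertices on, and $\Q$ creates the pair $g$ formed by these lines. As $K$ is transitive on $E$, we have $g=\alpha f$ for some $\alpha\in K$.

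Direct the other edges of $\Q$ as follows. Edges of $\P$ keep their direction, and for active $v$ the rung is directed from $\mu(v)$ to $v$. Outside the two components just described, every vertex then has one incoming and one outgoing edge. A rung into $v$ lowers the height by $\varepsilon$. It is followed by an edge of $\P$, since $v$ is not a foot. If $\varepsilon=1$, then $\mu(v)\neq vt$ is the only foot of height $h(v)+1$, so a second edge of $\P$ follows. Thus each of these components contains no cycle and runs from a left tail to a right tail. This shows $f\Rightarrow g$.
\end{proof}

Next we remove the uncontrolled movement of the other tokens.

\begin{lem}\label{lem:adjacent}
If $f$ and $g$ are adjacent edges of $\Gamma$, then $e_fe_g$ is realisable.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:vacancies} there are $\alpha,\beta\in K$ with $f\Rightarrow\alpha f$ and $g\Rightarrow\beta g$. Applying $\alpha$ gives $\alpha g\Rightarrow\alpha\beta g$. Since $\alpha f$ is adjacent to $\alpha g$, we obtain $f\Rightarrow\gamma g$ from (\ref{eq:chain}), where $\gamma=\alpha\beta$. Now $\gamma^jg$ is adjacent to $\gamma^jf$, and $\gamma^jf\Rightarrow\gamma^{j+1}g$. So by induction $f\Rightarrow\gamma^jg$ for all $j\geq1$. Some power of $\gamma$ acts trivially on $\Omega$, and hence $f\Rightarrow g$.

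Let $D$ be a realisable pairing that witnesses this, and write $f=PQ$ and $g=QR$. Then $D$ moves the remaining tokens by a bijection $\pi:\Omega\setminus f\to\Omega\setminus g$. Let $\iota:\Omega\setminus g\to\Omega\setminus f$ map $P$ to $R$ and fix all other lines. The powers $D^j$ are defined and hence realisable. They destroy $f$, create $g$, and move the other tokens by $\pi\circ(\iota\circ\pi)^{j-1}$. If $j$ is the order of the permutation $\iota\circ\pi$, then this map is $\iota^{-1}$. For this $j$ we have $D^j=e_fe_g$.
\end{proof}

\begin{lem}\label{lem:pairs}
If $Y$ is not exceptional, then $e_fe_g$ is realisable for any two distinct edges $f$ and $g$ of $\Gamma$.
\end{lem}

\begin{proof}
Let $P_0\ldots P_r$ be a shortest path in $\Gamma$ with first edge $f$ and last edge $g$. We apply induction on $r$. The case $r=2$ is Lemma~\ref{lem:adjacent}, so we may assume that $f$ and $g$ are disjoint.

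Suppose that an edge $g'$ is disjoint from $f$ and adjacent to both $g$ and an edge $g''$, and that $e_fe_{g''}$ is realisable. Then by (P1), (P2) and Lemma~\ref{lem:adjacent} so is
\[(e_ge_{g'})(e_fe_{g''})(e_{g'}e_g)=e_fe_g.\]
For $r\geq4$ we apply this with $g'=P_{r-2}P_{r-1}$ and $g''=P_{r-3}P_{r-2}$.

Let $r=3$ and set $g''=P_1P_2$. If $P_2$ has a neighbour $P\notin\{P_0,P_1,P_3\}$, we take $g'=P_2P$. If $P_2$ is adjacent to $P_0$, then $e_f$ is realisable by (P3) and Lemma~\ref{lem:adjacent}. Then so is $e_g=(e_ge_{g''})e_f(e_{g''}e_g)$, and hence so is $e_fe_g$. We may therefore assume that $P_2$ has degree~$2$ in $\Gamma$. By (P1) and symmetry, we may assume the same of $P_1$.

It now suffices to show that $e_f$ is realisable, since the argument for $e_g$ is the same. Let $E$ be a class containing a rung $\{v,\mu(v)\}$ between $P_0$ and $P_1$. The group $K$ is transitive on the lines of each bundle, and all bundles have equally many lines. So $E$ joins every line in $U$ to the same number $d\leq 2$ of lines.

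Suppose that $d=2$. Then $P_1P_2$ also comes from $E$, and every line in $U$ is the image of $P_1$ or $P_2$ under $K$. So all these lines have degree~$2$ in $\Gamma$ and have their neighbours in $U$. As $\Gamma$ is connected, $Y$ is exceptional, a contradiction.

Hence $d=1$. Then $\mu(v)$ and $\mu(vt)$ lie on one line, so $\mu(vt)=\mu(v)t$ by (\ref{eq:height}). The symmetric difference of $\P$ with the $4$-cycle on $v$, $\mu(v)$, $\mu(vt)$, $vt$ realises $e_f$.
\end{proof}

\section{Relinkages}\label{sec:relinkages}

In this section we use the realisable pairings to turn a $2$-factor into a Hamilton cycle. The first lemma provides the rerouting that deals with parity.

\begin{lem}\label{lem:switch}
Suppose that $\Gamma$ is bipartite and has an edge. Then there are distinct lines $P_1,\ldots,P_r$, with $r\geq2$ even and cyclically consecutive lines adjacent in $\Gamma$, and a realisable pairing $\Theta$ which leaves the tokens on all other lines in place and does one of the following.
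\begin{enumerate}[(a)]
\item It moves the token on $P_i$ to $P_{i+1}$ for all $i\in\Z_r$.
\item It destroys $P_1P_2,\ldots,P_{r-1}P_r$ and creates $P_2P_3,\ldots,P_rP_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Take any class $E$, and consider the vertices of $U$ of heights $0$ and $1$. The edges of $\P$ form a perfect matching on these vertices, with one edge on each line in $U$. We claim that $E$ contains another. If $\varepsilon=1$, we take all edges of $E$ between the two heights. If $\varepsilon=0$, then each cycle of $\mu$ stays at one height and has even length, because $\Gamma$ is bipartite. We then take alternate edges along these cycles.

Let $C$ be a cycle in the union of the two matchings. It passes through an even number of lines, using one edge of each. The symmetric difference of $\P$ and $C$ realises a pairing of type (a) if $\varepsilon=1$, and of type (b) if $\varepsilon=0$.
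\end{proof}

Let $X$ be a finite graph containing $Y[L]$. A $2$-factor of $X$ is a \emph{closure} if it contains all segments, and each of its cycles contains a segment and can be oriented so as to traverse all its segments from left to right. A closure induces a permutation $\sigma$ of $\Omega$, where the segment of $\sigma(P)$ is the next one after that of $P$. The cycles of $\sigma$ correspond to the cycles of the closure.

\begin{lem}\label{lem:merge}
There is an integer $L$ with the following property. Let $X$ be a finite graph that contains $Y[L]$ and has a closure, with induced permutation $\sigma$. If $Y$ is exceptional, assume that $\sigma$ is an automorphism of $\Gamma$ which is the identity or has no fixed point. Then $X$ is hamiltonian.
\end{lem}

\begin{proof}
Fix one realisation of each realisable pairing. Choose $L$ so large that any $|\Omega|+1$ of these modifications can be shifted by powers of $\tau$ to lie one after another in the interior of $Y[L]$. We may then \emph{insert} any such sequence of pairings into the segments of the closure and obtain a $2$-factor of $X$.

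To count cycles we also insert single pairings $e_f$ formally, by cutting the two segments, joining the two left ends, and joining the two right ends. If the two segments lie on different cycles, this unites the cycles, and what remains of each is still traversed in a consistent direction. If they lie on one cycle, which traverses them in the same direction, the number of cycles does not change. If $f\neq g$, then inserting $e_f$ and then $e_g$ formally has the same effect on the number of cycles as inserting $e_fe_g$.

Suppose first that $Y$ is not exceptional. Call a $2$-factor \emph{coherent} if its cycles can be oriented so that adjacent lines of $\Gamma$ are always traversed in opposite directions. If $\Theta$ has been inserted, this refers to the parts of the segments to the left of $\Theta$.

\begin{clm}\label{clm:parity}
After inserting at most one pairing at the right end of $Y[L]$, we have a $2$-factor which has an odd number of cycles or is not coherent. Each of its cycles meets the unchanged left parts of the segments.
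\end{clm}

\begin{proof}
We may assume that the closure is coherent and has an even number of cycles. Then $\Gamma$ is bipartite and has an edge, and $\sigma$ preserves its two classes. Insert the pairing $\Theta$ from Lemma~\ref{lem:switch}. Its realisation contains no cycle. So every new cycle contains one of the paths of the closure that lead from the right end of a segment to the left end of the next. This gives the last assertion.

If $\Theta$ has type (a), we again have a closure. Its permutation does not preserve the classes of $\Gamma$, so it is not coherent.

If $\Theta$ has type (b), orient the old cycles as in the definition of coherence. Then $\Theta$ deletes $r$ directed edges and joins the initial vertex of each to the terminal vertex of the next in a cyclic order. This multiplies the successor permutation on $V(X)$ by a cycle of even length $r$. So the number of cycles becomes odd.
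\end{proof}

Let $c$ be the number of cycles of this $2$-factor. As $\Gamma$ is connected, it has edges $f_1,\ldots,f_{c-1}$ that form a spanning tree when lines on the same cycle are identified. Formally inserting $e_{f_1},\ldots,e_{f_{c-1}}$ from left to right yields a single cycle, and this orients each of the $c$ old cycles.

If $c$ is even, then by Claim~\ref{clm:parity} some edge $f_c$ joins two lines that are traversed in the same direction just after these insertions. It differs from $f_{c-1}$, and we insert $e_{f_c}$ too. In either case we have a single cycle and an even number of formal insertions, for distinct edges. By Lemma~\ref{lem:pairs} we can realise them two at a time. So $X$ is hamiltonian.

Suppose now that $Y$ is exceptional. Label the lines by $\Z_m$ along the cycle $\Gamma$, and let $c$ be the number of cycles of $\sigma$. By Lemma~\ref{lem:adjacent} we can insert the pairings $e_f$ along any path of even length in $\Gamma$. The permutation $\sigma$ is a rotation or a reflection without fixed points.

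If $\sigma$ is a reflection, we may assume that $\sigma(i)=1-i$. The lines $1,\ldots,c$ lie on distinct cycles, while $0$ and $1$ lie on the same cycle and have the same direction. We use whichever of the paths $1,\ldots,c$ and $0,1,\ldots,c$ has even length.

If $\sigma$ is a rotation, then any $c$ consecutive lines lie on distinct cycles. For odd $c$ we use the path $1,\ldots,c$. For even $c$, both $m$ and the amount of the rotation are even. We insert $\Theta$ from Lemma~\ref{lem:switch}, where $r=2$ or $r=m$.
\begin{enumerate}[(i)]
\item If $r=2$, we may assume that the two lines are $1$ and $2$. Then $\Theta$ unites their cycles, and we finish with the path $2,\ldots,c$.
\item If $r=m$ and $\Theta$ has type (a), the new permutation is a rotation by an odd amount. It has an odd number of cycles, and we have dealt with this case.
\item If $r=m$ and $\Theta$ has type (b), then $\Theta$ destroys one perfect matching of $\Gamma$ and creates the other. Since $\sigma$ preserves both matchings and their union is the cycle $\Gamma$, we already have a Hamilton cycle.\qedhere
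\end{enumerate}
\end{proof}

\section{Constructing a Hamilton Cycle}\label{sec:mainproof}

We need three known facts.
\begin{enumerate}[(K1)]
\item Every finite connected vertex-transitive graph has a spanning tree of maximum degree at most~$3$.
\item Every connected Cayley graph on a finite abelian group of order at least~$3$ is hamiltonian \cite{CQ}.
\item If $S$ generates a finite abelian group, then the edges $x\to xs$ with $s\in S$ contain a directed Hamilton path \cite{HS}.
\end{enumerate}
For (K1), Mader \cite{Mad} showed that the edge-connectivity of such a graph equals its degree. So deleting $r\geq1$ vertices leaves at most $r$ components. By Win \cite{Win}, a connected graph has a spanning tree of maximum degree at most $3$ if deleting $r$ vertices always leaves at most $r+2$ components.

We also use the usual lifting of cycles from a quotient, see \cite{WG}. If $N$ is normal in $G$, then an edge between $Nx$ and $Nxs$ in the Cayley graph of $G/N$ lifts to the perfect matching $\{\{v,vs\}:v\in Nx\}$ between these cosets. A $2$-factor thus lifts to a $2$-factor, each cycle of which runs one or more times around a cycle of the original.

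\begin{lem}\label{thm:words}
Let $S$ generate a finite group $G$, and let $N$ be the normal closure of a set $C$ of commutators of elements of $S$. Then every element of $N$ is a word of length at most $4|N|$ in $S$ and its inverses.
\end{lem}

\begin{proof}
Start with $M=\{1\}$. As long as possible, add to $M$ a new element of the form $s^{-1}xs$ or $xc$, where $x\in M$, $s\in S$ and $c\in C$. Each step increases the maximum word length by at most $4$, and there are fewer than $|N|$ steps. The final set is invariant under conjugation and under multiplication by $C$, so it equals $N$.
\end{proof}

We now prove the two theorems, beginning with the second.

\begin{thmlong}
For every integer $k$ there is an integer $\ell$ such that a finite Cayley graph $\Cay(G,S)$ is hamiltonian if some $t\in S$ has order at least $\ell$ and satisfies $|[t,G]|\leq k$.
\end{thmlong}

\begin{proof}
Suppose not. Then there are non-hamiltonian graphs $X_j=\Cay(G_j,S_j)$ and generators $t_j\in S_j$ whose orders tend to infinity, such that $N_j=[t_j,G_j]$ has order at most $k$. By Lemma~\ref{thm:words} there are sets $T_j\subseteq S_j$ of bounded size, containing $t_j$, such that every element of $N_j$ is a word of length at most $4k$ in $T_j$. If $T_j$ does not generate $G_j$, we add to it a generator outside $\langle T_j\rangle$, and we do this a second time if possible. Then
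\begin{equation}\label{eq:index}
\langle T_j\rangle=G_j\qquad\text{or}\qquad |\langle T_j\rangle:N_j\langle t_j\rangle|\geq4.
\end{equation}

We pass to a limit of marked groups in the sense of Grigorchuk \cite{Gri}. Taking a subsequence, we may identify all $T_j$ with one set $T$, and all $t_j$ with one element $t$. We may also assume that the same words of length at most $4k$ represent elements of $N_j$ for all $j$. By a diagonal argument, we may further assume that each word in $T$ is either trivial in $G_j$ for all large $j$ or non-trivial for all large $j$.

Let $\Lambda$ be the group generated by $T$ whose relations are the words of the first kind. Every finite subgraph of $\Cay(\Lambda,T)$ embeds in $X_j$ for large $j$, preserving the labels of the edges. The short words for $N_j$ define a finite normal subgroup $N$ of $\Lambda$, and (F1) and (F2) hold.

If some $s\in T$ lies in $Nt^a$ with $|a|\geq2$, we let $s$ take over the role of $t$, keeping $N$ and $N_j$. This preserves (F1), (F2) and (\ref{eq:index}), and makes $N\langle t\rangle$ strictly smaller. So it can happen only finitely often. After inverting some generators, we obtain a frame $(\Lambda,T,N,t)$. Choose $Y$ by Lemma~\ref{lem:strip} and $L$ by Lemma~\ref{lem:merge}, and regard $Y[L]$ as a subgraph of $X_j$.

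\begin{clm}\label{clm:closure}
For large $j$ the graph $X_j$ has a closure.
\end{clm}

\begin{proof}
We work in the Cayley graph of $G_j/N_j$, where $t$ is central. Its $t$-cycles have length tending to infinity. The vertex set of $Y[L]$ is a union of cosets of $N_j$, and its segments project onto a bounded number of disjoint paths of bounded length in these cycles. Call a $t$-cycle a \emph{root} if it contains such a path.

Contracting the $t$-cycles gives a connected Cayley graph on $G_j/N_j\langle t\rangle$. Take a spanning tree as in (K1), and delete edges from it until every component contains exactly one root. For each remaining edge, given by a generator $s$, choose a $4$-cycle $x,xt,xts,xs$ joining the two $t$-cycles. Each $t$-cycle is involved at most three times. So for large $j$ we can choose these $4$-cycles greedily to be disjoint from each other and from the projection of $Y[L]$.

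The symmetric difference of the $t$-cycles with all these $4$-cycles is a $2$-factor with one cycle for each root. This cycle traverses what remains of its root in the direction of $t$. Hence the lift of the $2$-factor to $X_j$ is a closure.
\end{proof}

\begin{clm}\label{clm:monodromy}
If $Y$ is exceptional and $j$ is large, then the permutation $\sigma$ induced by this closure is an automorphism of $\Gamma$ which is the identity or has no fixed point.
\end{clm}

\begin{proof}
By Lemma~\ref{lem:strip} we have $Y=\Cay(\Lambda,T)$ and $|\Lambda:K|\leq2$. So $\Lambda$ is virtually cyclic, and hence finitely presented. For large $j$ the group $\langle T_j\rangle$ is therefore a quotient $\Lambda/Z$, and it equals $G_j$ by (\ref{eq:index}). Thus all $t$-cycles in the proof of Claim~\ref{clm:closure} are roots, and the closure consists of the $t$-cycles of $X_j$.

The group $\Lambda/N$ has a central subgroup of index at most $2$, so it is abelian. Hence the elements of finite order in $\Lambda$ form a finite normal subgroup $M$ with $\Lambda/M\cong\Z$. For large $j$ we have $Z\cap M=\{1\}$, so $Z$ is central and infinite cyclic. Let $z$ be the generator of $Z$ whose image in $\Z$ has the same sign as that of $t$. This image is large if $j$ is, so every line passes through the translates $z^iY[L]$ in the order of $i$.

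It follows that $\sigma$ is left multiplication by $z^{-1}$. This is an automorphism of $\Gamma$ that commutes with the transitive action of $\Lambda$ on $\Omega$. So if it fixes one line, then it fixes all.
\end{proof}

By these two claims and Lemma~\ref{lem:merge}, the graph $X_j$ is hamiltonian for large $j$, a contradiction.
\end{proof}

\begin{thmmain}
For every integer $k$ there is an integer $n$ such that $\Cay(G,S)$ is hamiltonian for every generating set $S$ of every finite group $G$ with $|G'|\leq k$ and $|G|\geq n$.
\end{thmmain}

\begin{proof}
Let $X=\Cay(G,S)$ with $|G'|\leq k$ and $|G|$ large, and let $\ell$ be given by Theorem~\ref{thm:long}. As $[t,G]\leq G'$ for all $t\in S$, we may assume that all generators have order less than $\ell$. Then $|G|\leq k\ell^{|S|}$, so $S$ is large.

By Lemma~\ref{thm:words} there is a set $S_0\subseteq S$ with $3\leq|S_0|\leq4k^2+3$ such that $N=\langle S_0\rangle$ contains $G'$. The subgroup $N$ is normal, it has order at most $k\ell^{|S_0|}$, and $A=G/N$ is abelian. Let $S_1\subseteq S$ be a minimal set generating $A$. Then $S_1$ is large as well, while $N$ has a bounded number of automorphisms. So there are an automorphism $\theta$ of $N$ and a large proper subset $S_2$ of $S_1$ such that
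\[s^{-1}ys=\theta(y)\quad\text{for all }s\in S_2\text{ and }y\in N.\]

Let $\Lambda=N\rtimes\langle t\rangle$, where $t$ has infinite order and $t^{-1}yt=\theta(y)$. Then $(\Lambda,S_0\cup\{t\},N,t)$ is a frame with a single bundle, and $Y$ is its whole Cayley graph. Its auxiliary graph contains a spanning copy of $\Cay(N,S_0)$, which has degree at least~$3$. So $Y$ is not exceptional. Up to isomorphism only finitely many such frames occur for a given $k$, so one integer $L$ satisfies Lemma~\ref{lem:merge} for all of them.

Let $A_0$ be the subgroup of $A$ generated by $S_1\setminus S_2$. By the minimality of $S_1$ we have $|A_0|\geq2$ and $q=|A/A_0|\geq2^{|S_2|}$. In particular, we may assume that $q\geq2L+3$. By (K3) there are $x_1,\ldots,x_q\in G$ that represent all elements of $A/A_0$ and satisfy $x_{i+1}\in x_iS_2$. By the choice of $\theta$, the map
\[t^iy\mapsto x_{i+L+2}\,y\qquad(|i|\leq L,\ y\in N)\]
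embeds $Y[L]$ in $X$. The segments project onto a subpath of the path $P$ formed by the images of $x_1,\ldots,x_q$ in $A$.

By (K2) the Cayley graph of $A_0$ has a spanning subgraph $C$ that is a cycle or a single edge. So the Cayley graph of $A$ has a spanning copy of the Cartesian product of $P$ and $C$, with $P$ as one of its columns. This product has a Hamilton cycle containing $P$. Indeed, traverse $P$ and return through the rest of the graph row by row. The return path ends in a column next to $P$, so it closes up.

The lift of this Hamilton cycle to $X$ is a closure. By Lemma~\ref{lem:merge}, the graph $X$ is hamiltonian.
\end{proof}

\section{Discussion}\label{sec:discussion}

We end by indicating what the proof does not give, and where the hypotheses are needed.

For each $k$, Theorem~\ref{thm:main} leaves finitely many groups undecided. Because of the limit in the proof of Theorem~\ref{thm:long}, we obtain no explicit bound on their order. It would be interesting to have a bound that is polynomial in $k$. The main obstacle is Lemma~\ref{lem:adjacent}, where we repeat a rerouting as often as the order of a permutation requires.

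A long periodic strip with a spanning foundational linkage does not by itself yield a Hamilton cycle. The generalised Petersen graphs $GP(n,2)$ with $n\equiv5\pmod 6$ are not hamiltonian \cite{Als}, although they are quotients of one periodic cubic graph spanned by three lines. In that graph adjacent lines advance at different speeds, so there is no height function satisfying (\ref{eq:height}).

In a Cayley graph, it is the centrality of $t$ modulo $N$ that makes all lines advance at the same speed. This keeps the two vacancies of Lemma~\ref{lem:vacancies} within a bounded number of lines and forces them to meet. The natural next class consists of the groups with an abelian subgroup of bounded index. In these groups all generators may have small order, and adjacent lines need not be parallel. Our argument does not cover them.

\end{document}
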